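# Birkhoff coordinates for the periodic Toda lattice: uniform bounds for large and rough data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bambusi and Maspero proved that the Birkhoff map of the $N$-particle Toda lattice is analytic and 1-smoothing, uniformly in $N$, on balls of radius $R/N^2$ with $R\ll1$, in norms of Sobolev index $s\ge0$. We remove the smallness assumption and extend the result to all $s>-1$. For small data we also reach $s=-1$, which is sharp. As an application, FPU packets of arbitrary size $R$ persist forever in the Toda lattice, and for times of order $N^5$ in the FPU chain.

## 1. Results

### Setting

Consider $H=\sum_{j\in\mathbb Z/N}(p_j^2/2+e^{r_j})$, with $r_j=q_j-q_{j+1}$, on the space $\sum p_j=\sum q_j=0$. Put
$$\hat f_k=\frac1N\sum_j f_je^{-2\pi ijk/N},\quad [k]=\operatorname{dist}(k,N\mathbb Z),\quad \langle k\rangle=1+[k],\quad \omega_k=2\sin\frac{\pi k}N .$$
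We use the rescaled linear coordinates
$$v_k^\pm=N^2(\hat p_{\pm k}\mp i\omega_k\hat q_{\pm k}),\qquad v_k=(v_k^+,v_k^-)\in\mathbb C^2,\qquad 1\le k\le N-1 .$$
A state is real when $v^-=\overline{v^+}$.

A *weight* is a concave function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. Then $w_k=e^{\varphi([k])}$ satisfies $w_{k+l}\le w_kw_l$. Define
$$\|v\|_{s,\varphi}^2=\sum_k[k]^{2s}w_k^2|v_k|^2,\qquad \|v\|_s=\|v\|_{s,0}.$$
We write $\|v\|_{(a,\sigma)}$ for $\|v\|_{0,\varphi}$ with $\varphi(x)=a\log(1+x)+\sigma x$, where $a,\sigma\ge0$. The Sobolev-analytic norms of [BM] are equivalent, uniformly in $N$, to $N^{-2}\|\cdot\|_{(a,\sigma)}$. So radius $R$ here corresponds to radius $R/N^2$ there, and positive Sobolev indices are included through $\varphi$.

Henrici and Kappeler [HK] constructed a global real analytic symplectic diffeomorphism $\Psi$, with $d\Psi(0)=\mathrm{id}$, such that $H$ depends only on the actions $I_n=|\Psi_n|^2/(4N^3\omega_n)$. Let $\Phi=\Psi^{-1}$. Both maps depend on $N$.

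### Previous results

The main theorem of [BM] states that, for $a,\sigma\ge0$, the Birkhoff map and its inverse are holomorphic on a *sufficiently small* complex ball of $\|\cdot\|_{(a,\sigma)}$. There they differ from the identity by $O(\|v\|^2_{(a,\sigma)})$ in $\|\cdot\|_{(a+1,\sigma)}$, uniformly in $N$. That paper also shows that the scaling $N^{-2}$ is optimal, and that small FPU packets persist for times of order $N^4$. The 2026 survey [BCM] presents these results as the current ones, and records $N^4$ as the longest proved lifetime of the packet.

For fixed $C^2$ profiles of any size, [BKP] gives asymptotics of the spectrum, actions and frequencies, but no bounds on $\Psi$ or $\Phi$. The recent paper [BP] avoids Birkhoff coordinates and treats a different regime: small total energy $E$ independent of $N$, for times shorter than $1/E$. For KdV, 1-smoothing of the Birkhoff map is proved locally in [KuP] and globally in [KST], and the map is constructed on $H^{-1}$ in [KMT].

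### New results

For $-1\le s\le0$ put $\delta=1+s$. Let $\mathcal U_{s,\varphi}(R,\rho)$ be the set of complex states at $\|\cdot\|_{s,\varphi}$-distance less than $\rho$ from the real ball $\{\|v\|_{s,\varphi}\le R\}$. For $F=\Psi$ or $F=\Phi$, consider the estimate
$$\|F(v)-v\|_{s+\delta,\varphi}\le C\|v\|_{s,\varphi}^2. \tag{1}$$

**Theorem 1.** *Let $-1<s\le0$, and let $R>0$ be arbitrary. All constants below are independent of $N\geq2$.*

*(a) There is $\rho=\rho(s,R)>0$ such that, for every weight $\varphi$, the map $\Psi$ extends holomorphically to $\mathcal U_{s,\varphi}(R,\rho)$ and satisfies (1) there. The constant $C$ depends only on $s$, $R$ and an upper bound for $\varphi(1)$.*

*(b) There is $\sigma_*=\sigma_*(s,R)>0$ with the following property. If $\varphi(x)\le\Gamma+\sigma_*x$ for all $x$, then $\Phi$ extends holomorphically to $\mathcal U_{s,\varphi}(R,\rho)$ and satisfies (1) there, with $\rho,C$ depending only on $s,R,\Gamma$.*

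*(c) For every $s\in[-1,0]$ and every weight, both maps are holomorphic and satisfy (1) on a complex $\|\cdot\|_{s,\varphi}$-ball about $0$ of radius independent of $N$.*

Part (b) covers every weight with $\varphi(x)=o(x)$, hence all Sobolev and Gevrey norms, for every $R$. The theorem of [BM] is contained in the case $s=0$ of (c). Large data at the endpoint $s=-1$ are not treated here.

The next theorem shows that three restrictions in Theorem 1 are necessary.

**Theorem 2.**

*(i) If $s<-1$, the norms of $d^2\Psi(0)$ and $d^2\Phi(0)$ with respect to $\|\cdot\|_s$ tend to infinity with $N$.*

*(ii) For each $\sigma>0$ there is $R$ such that $\|\Phi(z)\|_{(0,\sigma)}$ is not bounded uniformly in $N$ on the real ball $\|z\|_{(0,\sigma)}\le R$.*

*(iii) There is $R$ such that the maps $\Phi$ do not have uniformly bounded holomorphic extensions to the complex ball $\|z\|_0<R$.*

The FPU chain is obtained by replacing $e^r$ with $r^2/2+r^3/6+\beta r^4/24$.

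**Theorem 3.** *Let $R>0$ be arbitrary, and consider real solutions.*

*(a) Let $-1<s\le0$ and $\varphi(x)=o(x)$. Toda solutions with $\|v(0)\|_{s,\varphi}\le R$ are bounded in $\|\cdot\|_{s,\varphi}$, uniformly in $t$ and $N$.*

*(b) For each $\sigma>0$ there are $\sigma',T,C>0$, depending only on $R$ and $\sigma$, such that $\|v(0)\|_{(1,\sigma)}\le R$ implies $\|v(t)\|_{(1,\sigma')}\le C$. This holds for all $t$ in the Toda lattice, and in the FPU chain for*
$$|t|\le \frac{T\,N^5}{|\beta-1|+N^{-2}} .$$

In (b), the specific energy of mode $k$ therefore stays $O(N^{-4}e^{-2\sigma'[k]})$. Compared with [BM], $R$ is arbitrary and the time is longer by a factor $N$, at the price of a smaller exponent $\sigma'$.

### Method and credit

The proof in [BM] uses a Vey-type theorem, which is local. We instead estimate the explicit map of [HK], factorized as in [HK, KaP]. The main point is that the quantities attached to the $n$-th gap are holomorphic on a complex ball of radius about $[n]^\delta$. Only boundedly many gaps are then non-perturbative.

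The adapted Fourier coefficients of Section 4 and the truncated weights of Section 6 are variants of devices in [P]. Lemma 7 adapts the determinant method of [KVZ] and uses the quasi-momentum, as in [KK].

Implied constants never depend on $N$. They are absolute in Lemmas 1–4 and 7. We write $v_{\ge M}$ and $v_{<M}$ for the restrictions of $v$ to $[k]\ge M$ and $[k]<M$.

## 2. The Henrici–Kappeler map

Let $a_j=e^{r_j/2}$, and let
$$(Lf)_j=N^2(a_{j-1}f_{j-1}-p_jf_j+a_jf_{j+1})$$
act on $2N$-periodic sequences. Put
$$Y(\lambda)=Y_N\cdots Y_1,\qquad Y_j=\begin{pmatrix}\lambda/N^2+p_j&-a_{j-1}^2\\1&0\end{pmatrix}.$$
Since $\prod a_j=1$, the matrix $Y$ has determinant 1 and is conjugate to the monodromy of $Lf=\lambda f$ over $N$ sites. Set
$$\Delta=\operatorname{tr}Y,\qquad U=Y_{21},\qquad \chi=\Delta^2-4=\det\big(N^{-2}(\lambda-L)\big).$$

For real $v$, the zeros of $\chi$ are
$$\lambda_0<\lambda_1^-\le\lambda_1^+<\dots<\lambda_{N-1}^-\le\lambda_{N-1}^+<\lambda_N .$$
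Let $\tau_k$ and $\gamma_k$ be the midpoint and length of the gap $[\lambda_k^-,\lambda_k^+]$. This gap contains exactly one zero $\mu_k$ of $U$. The point $\mu_k^*=(\mu_k,(Y_{11}-Y_{22})(\mu_k))$ lies on the curve $y^2=\chi(\lambda)$.

Near the $k$-th gap write
$$y=iE_kS_k,\qquad S_k^2=(\lambda-\tau_k)^2-\gamma_k^2/4,\qquad E_k^2=-\chi/S_k^2 .$$
The function $E_k(\lambda)$ is real and nonzero on the gap, and we choose its sign independently of $v$. On a contour around the gap take the branch $S_k\sim\lambda-\tau_k$, and put
$$\pi_k(f)=\frac1{2\pi i}\oint\frac{f\,d\lambda}{S_k}=\frac1\pi\int_0^\pi f\big(\tau_k+\tfrac{\gamma_k}2\cos t\big)\,dt .$$

We use the following results of [HK, Theorem 1.1 and §§3–4]. We have rescaled $\lambda$, relabelled the sites, and integrated by parts in $I_n$.

> There is a unique polynomial $\psi_n$ of degree at most $N-2$ with $\pi_k(\psi_n/E_k)=\delta_{nk}$ for all $k$. It has a zero in every gap $k\ne n$. Define
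> $$I_n=\frac1{\pi N^2}\int_{\lambda_n^-}^{\lambda_n^+}\operatorname{arccosh}\frac{|\Delta|}2\,d\lambda,\qquad \theta_n=\theta_n^0+\sum_k\int_{\lambda_k^+}^{\mu_k^*}\frac{\psi_n\,d\lambda}{y},$$
> where the $k$-th path stays near the $k$-th gap. The functions $\Psi_n^\pm=(2N^3\omega_nI_n)^{1/2}e^{\pm i\theta_n}$ are defined on the dense set where all gaps are open. They extend to a real analytic diffeomorphism of the real phase space. The symplectic form is $\sum\pm dI_n\wedge d\theta_n$, and $H$ depends only on the $I_n$.

The constants $\theta_n^0$ are conventions, as are the signs of the $E_n$, which orient the angles. Lemma 4 fixes them so that $d\Psi(0)=\mathrm{id}$. Then $\Psi$ preserves the symplectic form, which is a constant multiple of
$$\Omega=\sum_k\frac{dv_k^+\wedge dv_k^-}{N\omega_k},\qquad N\omega_k\asymp[k].$$

At $v=0$, write $\lambda(\zeta)=-2N^2\cos(\pi\zeta/N)$. Then $\chi$ equals $\chi_0=-4\sin^2\pi\zeta$, with zeros $\nu_m=\lambda(m)$. The value $E_n^0$ of $E_n$ at $v=0$, $\lambda=\nu_n$ has modulus $2/(N\omega_n)$.

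Let $\Upsilon(x)=\operatorname{arcsinh}(\sqrt x)/\sqrt x$, which is holomorphic off $(-\infty,-1]$. Define
$$u_n^\pm=e^{\pm i\theta_n^0}\big(\mu_n-\tau_n\pm S_n(\mu_n^*)\big),\qquad \Xi_n=\frac2\pi\int_{-1}^1\sqrt{1-t^2}\,\Big[\frac{E_n}{E_n^0}\Upsilon\Big(\frac\chi4\Big)\Big]\big(\tau_n+\tfrac{t\gamma_n}2\big)\,dt,$$
$$\alpha_k(f)=\int_{\lambda_k^+}^{\mu_k^*}\frac{f-\pi_k(f)}{S_k}\,d\lambda,\qquad \Theta_n=\sum_k\alpha_k(\psi_n/E_k).$$
Then $u_n^+u_n^-=\gamma_n^2/4$. Since $\operatorname{arccosh}|\Delta/2|=\operatorname{arcsinh}(\sqrt\chi/2)$, we have $2N^3\omega_nI_n=\Xi_n\gamma_n^2/4$. Since $d\lambda/S_n=d\log(\lambda-\tau_n+S_n)$, we obtain
$$\Psi_n^\pm=\sqrt{\Xi_n}\;u_n^\pm\,e^{\pm\Theta_n}. \tag{2}$$

## 3. Resolvent estimates

Now let $v$ be complex. Write $L=L_0+V$, $A=N^2(a-1)$ and $B=-N^2p$. The vectors
$$e_m(j)=(2N)^{-1/2}(-1)^je^{i\pi mj/N},\qquad m\in\mathbb Z/2N,$$
satisfy $L_0e_m=\nu_me_m$. In this basis $V_{mm'}=0$ when $m-m'$ is odd, and
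$$V_{mm'}=\hat B_k-(e^{i\pi m'/N}+e^{-i\pi m/N})\hat A_k\qquad\text{when }m-m'=2k. \tag{3}$$
These entries are bounded by the even sequence $x_k=\sum_\pm(|\hat B_{\pm k}|+2|\hat A_{\pm k}|)$.

For $1\le\kappa\le N$ put
$$|v|_\kappa^2=\sum_k\frac{|v_k|^2}{([k]+\kappa)^2},\qquad\text{so that}\qquad |v|_\kappa\le\kappa^{-\delta}\|v\|_s. \tag{4}$$
We use the same notation for sequences on $\mathbb Z/N$, and set $v_0=0$.

**Lemma 1.** *Let $t=\|v\|_{0,\varphi}/N$, and suppose $t\le\sqrt N$. Then*
$$w_kx_k\lesssim w_k(|v_k|+|v_{-k}|)+t^2,\qquad w_n|V_{\pm n,\mp n}+v_n^\pm|\lesssim t^2 .$$
*In particular, if $|wv|_\kappa\le\sqrt\kappa/2$, then $|wx|_\kappa\lesssim|wv|_\kappa$ and $x_0\lesssim|v|_\kappa^2$.*

*Proof.* The linear part of $A$ is $N^2r/2$, and
$$\hat r_k=-i\omega_ke^{i\pi k/N}\hat q_k=e^{i\pi k/N}(v_k^+-v_{N-k}^-)/(2N^2).\tag{5}$$
By (3), the linear part of $V_{\pm n,\mp n}$ is therefore $-v_n^\pm$.

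We have $\|w\hat r\|_{\ell^2}\le t/N$ and $\|w\hat r\|_{\ell^1}\le t/\sqrt N\le1$. Young's inequality gives $N^2w_k|\widehat{r^m}_k|\le t^2$ for $m\ge2$. Summing the exponential series proves the first two bounds. The last two follow from $t\le2|wv|_\kappa$ and $\sum_k([k]+\kappa)^{-2}\lesssim1/\kappa$. ∎

Fix $1\le n\le N-1$ and let $\kappa=[n]$. With $\|m\|=\operatorname{dist}(m,2N\mathbb Z)$, put
$$d_m=(1+\|m-n\|)(1+\|m+n\|),\qquad h_m=d_m^{-1/2}.$$
For an even sequence $x\ge0$, let $T=T(x)$ have entries $h_mx_kh_{m'}$ when $m-m'=2k$, and $0$ otherwise.

**Lemma 2.** *We have $\|T\|_{HS}\lesssim|x|_\kappa$, $\ \|Th\|\lesssim\kappa^{-1/2}|x|_\kappa$, and $\langle h,Th\rangle\lesssim\kappa^{-1}|x|_\kappa$.*

*Proof.* If $j=\min_\pm\|m\pm n\|$, then $d_m\gtrsim(1+j)(j+\kappa)$. Hence
$$\|1/d\|_{\ell^2}\le\|1/d\|_{\ell^{4/3}}\lesssim\kappa^{-1},\qquad \|h\|^2\lesssim\kappa^{-1}\log(2\kappa)\lesssim\kappa^{-2/3}.$$
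Split $x=x'+x''$, with $x'$ supported on $[k]\le4\kappa$ and $x''$ on the complement.

We have $\|x'\|_{\ell^2}\lesssim\kappa|x|_\kappa$. By the Hölder and Young inequalities, the three quantities for $T(x')$ are at most $\|x'\|_{\ell^2}$ times, respectively,
$$\|1/d\|_{\ell^2},\qquad \|1/d\|_{\ell^2}^{1/2}\|1/d\|_{\ell^{4/3}},\qquad \|1/d\|_{\ell^{4/3}}^2.$$

If $m-m'=2k$ and $[k]>4\kappa$, then one of $\|m-n\|,\|m'-n\|$ is at least $[k]$. So $\max(d_m,d_{m'})\ge[k]^2/2$, and $T(x'')_{mm'}\lesssim(h_m+h_{m'})x_k/[k]$. Thus $\|T(x'')\|_{HS}\lesssim|x|_\kappa\|h\|$, which gives all three bounds for $x''$. ∎

Let $\mathcal C_n$ be the image of the circle $|\zeta-n|=\frac14$ under $\lambda(\cdot)$. For $n\le N/2$, let $\mathcal E_n$ be the image of $|\zeta|=n-\frac14$. It is a Jordan curve enclosing $\nu_0,\dots,\nu_{n-1}$. For $n>N/2$ put $\mathcal E_n=-\mathcal E_{N-n}$.

We have
$$|\lambda(\zeta)-\nu_m|=4N^2\prod_\pm\Big|\sin\frac{\pi(\zeta\pm m)}{2N}\Big|\ge4\prod_\pm\operatorname{dist}(\zeta\pm m,2N\mathbb Z).\tag{6}$$
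It follows that $|\lambda-\nu_m|\gtrsim d_m$ on $\mathcal C_n\cup\mathcal E_n$. For $\mathcal E_n$ with $n\le N/2$, use that the last product is $\gtrsim|\zeta^2-m^2|$ when $|m|\le N$. Also, $\mathcal C_n$ has length $O(\kappa)$, and $7\kappa/4\le|\lambda-\nu_n|\lesssim\kappa$ on it.

Put $G=(\lambda-L)^{-1}$ and $G_0=(\lambda-L_0)^{-1}$.

**Lemma 3.** *There is an absolute $\varepsilon_0>0$ such that, for $|v|_\kappa<\varepsilon_0$ and $\lambda\in\mathcal C_n\cup\mathcal E_n$,*
$$|\chi/\chi_0-1|\le\tfrac12,\qquad \|G-G_0\|\lesssim|v|_\kappa/\kappa,\qquad U(\lambda)\ne0 .$$

*Proof.* The matrix $G_0^{1/2}VG_0^{1/2}$ is dominated entrywise by $CT(x)$. By Lemmas 1 and 2, its Hilbert–Schmidt norm and its trace are $O(|v|_\kappa)$. Since $\chi/\chi_0=\det(1-VG_0)$, the first bound follows. The Neumann series and $h_m^2\le1/\kappa$ give the second. They also give
$$\sum_{m,m'}|(G-G_0)_{mm'}|\lesssim\langle h,Th\rangle+\|Th\|^2\lesssim|v|_\kappa/\kappa .$$
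On the other hand, $\zeta$ stays at distance at least $1/4$ from $\frac12+\mathbb Z$, so
$$\Big|\sum_{m,m'}(G_0)_{mm'}\Big|=\Big|\frac{\chi_0'}{\chi_0}\Big|=\Big|\frac{\cot\pi\zeta}{N\sin(\pi\zeta/N)}\Big|\gtrsim\frac1\kappa .$$
Thus $\sum G_{mm'}\ne0$. This sum is $2N$ times the diagonal entry of $G$ at site $0$. By Cramer's rule, that entry is $N^{-2}(Y^2)_{21}/\chi=N^{-2}U\Delta/\chi$. ∎

## 4. A single gap

By Lemma 3 and continuity along $tv$, the curve $\mathcal C_n$ encloses two zeros $\lambda_n^\pm$ of $\chi$ and one zero $\mu_n$ of $U$. For real $v$ these are the zeros of Section 2. So $\tau_n$, $\gamma_n^2$ and $\mu_n$ are holomorphic on $|v|_\kappa<\varepsilon_0$.

Let $\Pi$ be the Riesz projection of $L$ for $\mathcal C_n$, and let $\Pi_0$ be its value at $v=0$. Define
$$K=(L-\tau_n)\Pi=\frac1{2\pi i}\oint_{\mathcal C_n}(\lambda-\tau_n)G\,d\lambda,\qquad c_n^\pm=-K_{\pm n,\mp n}.\tag{7}$$

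**Lemma 4.** *The sign of $E_n$ and the constant $\theta_n^0$ can be chosen so that $u_n$ has linear part $v_n$. There is an absolute $\varepsilon_1\in(0,\varepsilon_0)$ such that, on $|v|_\kappa<\varepsilon_1$, the functions $u_n$ and $\Xi_n$ are holomorphic and*
$$|\lambda_n^\pm-\nu_n|,\ |\mu_n-\nu_n|\le C\kappa|v|_\kappa\le\kappa/4,\qquad |\Xi_n-1|\le C|v|_\kappa\le\tfrac12,$$
$$|u_n-c_n|\lesssim|v|_\kappa\,|c_n|.\tag{8}$$

*Proof.* We shrink the ball finitely many times by absolute factors.

*Holomorphy and linear parts.* We have $\operatorname{tr}K=0$ and $V_{mm}=O(v^2)$. Expanding (7) shows that the linear part of $K$ has only two nonzero entries, $K_{\pm n,\mp n}=-v_n^\pm$. Hence $\gamma_n^2/4=\frac12\operatorname{tr}K^2=v_n^+v_n^-+O(v^3)$. The functions $(\tau_n-\nu_n)/\kappa$, $(\mu_n-\nu_n)/\kappa$ and $\gamma_n^2/\kappa^2$ are bounded, so the Schwarz lemma gives the eigenvalue estimates.

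The function $-\chi/S_n^2$ has no zeros inside $\mathcal C_n$. Its modulus is $\asymp\kappa^{-2}$ on $\mathcal C_n$, hence also inside. So $E_n$ extends holomorphically with $|E_n|\asymp1/\kappa$. Therefore $u_n$ is holomorphic and $|u_n|\lesssim\kappa$.

On the segment $[\lambda_n^-,\lambda_n^+]$ we have $|\chi|\lesssim|v|_\kappa^2$. The integral defining $\Xi_n$ is even in $\gamma_n$, so it is holomorphic and bounded. Since $\Xi_n(0)=1$, the Schwarz lemma gives its estimate.

The linear parts of $u_n^\pm$ have product $v_n^+v_n^-$ and are complex conjugate on real states. So they equal $v_n^\pm$ up to a phase and an interchange. The phase is removed by the choice of $\theta_n^0$, and the interchange by the sign of $E_n$.

*If $c_n=0$, then $u_n=0$.* The operator $K$ is symmetric in the site basis and $\overline{e_n}=e_{-n}$, so $K_{n,n}=K_{-n,-n}$. Thus $c_n=0$ implies $\Pi_0K\Pi_0=b\Pi_0$ for a scalar $b$.

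By Lemma 3, $\|\Pi-\Pi_0\|$ is small. So $\Pi$ maps $\operatorname{Ran}\Pi_0$ isomorphically onto $\operatorname{Ran}\Pi$. Under this isomorphism $K$ becomes $b(\Pi_0\Pi\Pi_0)^{-1}$. Its trace vanishes, which forces $b=0$ and $K=0$.

Hence $\gamma_n=0$ and all solutions of $Lf=\tau_nf$ are $2N$-periodic. So $Y(\tau_n)^2=1$, and therefore $Y(\tau_n)=\pm1$. This gives $\mu_n=\tau_n$ and $u_n=0$.

*Proof of (8).* The functions $f=c_n-v_n$ and $g=u_n-v_n$ are $O(\kappa)$ on a $|\cdot|_\kappa$-ball of absolute radius, and vanish to second order at $0$. Let $t=|v|_\kappa$ be small, so that $|v_n|\le2\kappa t$.

Freeze all modes but the $n$-th, and let it range over $\{\xi\in\mathbb C^2:|\xi|\le4\kappa t\}$. The resulting states have $|\cdot|_\kappa\le3t$. By Cauchy's estimates, $f$ and $g$ are $O(\kappa t^2)$ there, with Lipschitz constant $O(t)$ in $\xi$.

So $\xi\mapsto-f(\xi)$ has a fixed point $\xi_*$. At this point $c_n=0$, hence $u_n=0$. Moreover $|v_n-\xi_*|\le2|c_n(v)|$. Since $u_n-c_n=g-f$ vanishes at $\xi_*$, estimate (8) follows. ∎

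**Lemma 5.** *Take $\varepsilon_1$ small enough. If $\|v\|_{s,\varphi}\le3R$ and $3RM^{-\delta}<\varepsilon_1$, then*
$$\|(c-v)_{\ge M}\|_{s+\delta,\varphi}\le C(s,R).$$

*Proof.* In Lemma 1 we have $t\le3RN^{-\delta}$. Since $s+\delta=2\delta-1$, it follows that $\langle k\rangle^{s+\delta}t^2\lesssim\langle k\rangle^{-1}$, which is bounded in $\ell^2$. In particular
$$\bar x_l:=w_lx_l=\langle l\rangle^{1-\delta}X_l\qquad\text{with}\qquad\|X\|_{\ell^2}\lesssim1.$$

Let $[n]\ge M$, and insert the Neumann series in (7). The term of first order in $V$ contributes exactly $-V_{\pm n,\mp n}$ to $c_n^\pm$. In the higher terms, distribute $w_n$ over the factors by submultiplicativity. Use $d_{n-2l}\ge\langle l\rangle\langle n-l\rangle$ and $\|T(\bar x)\|\le C|wv|_{[n]}\le3CR[n]^{-\delta}$. Applying Cauchy–Schwarz to the terms of order at least three, we get
$$w_n|c_n-v_n|\lesssim t^2+P_n+\langle n\rangle^{-\delta}P_n',$$
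where
$$P_n=\sum_l\frac{\bar x_l\bar x_{n-l}}{\langle l\rangle\langle n-l\rangle},\qquad P_n'=\sum_l\frac{\bar x_l^2}{\langle l\rangle\langle n-l\rangle}.$$

In $P_n$ we may assume $\langle n-l\rangle\ge\langle n\rangle/2$, by symmetry. In $P'_n$ we use $\langle l\rangle^{1-2\delta}\le\langle n\rangle^{1-\delta}+\langle n-l\rangle^{1-\delta}$. The inequality $a^{\delta-1}b^{-\delta}\le a^{-1}+b^{-1}$ then gives
$$\langle n\rangle^{2\delta-1}P_n\lesssim\sum_lX_lX_{n-l}\Big(\frac1{\langle n\rangle}+\frac1{\langle l\rangle}\Big),\qquad \langle n\rangle^{\delta-1}P_n'\lesssim\sum_lX_l^2\Big(\frac1{\langle n\rangle}+\frac1{\langle n-l\rangle}\Big).$$
Both right-hand sides are bounded in $\ell^2$, because $\ell^1*\ell^2\subset\ell^2$. ∎

## 5. The direct map

**Proposition 6.** *Let $-1\le s\le0$ and $R>0$, with $3R<\varepsilon_1$ if $s=-1$. There are $\rho\in(0,R)$, $M$ and $C$, depending only on $s$ and $R$, with the following properties. The map $\Psi$ is holomorphic on $\mathcal U_{s,0}(R,\rho)$, and $\|\Psi(v)-v\|_{s+\delta}\le C$ there. For every weight and every $v$ in this set with $\|v\|_{s,\varphi}\le2R$,*
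$$\|(\Psi(v)-v)_{\ge M}\|_{s+\delta,\varphi}\le C.\tag{9}$$

*Proof.* Choose an integer $M$ with $3RM^{-\delta}<\varepsilon_1$, taking $M=1$ if $s=-1$. We may assume $N\ge4M$. The finitely many other $N$ are handled by real analyticity and compactness, and for them (9) is vacuous once $M$ is doubled.

Call $n\in\{1,\dots,N-1\}$ *high* if $[n]\ge M$, and *low* otherwise. Low indices occur only when $\delta>0$. By (4), Lemmas 3–5 apply to all high $n$ on the complex ball $\|v\|_s<3R$. The zeros of $\chi$ and $U$ not enclosed by the high curves $\mathcal C_n$ lie inside $\pm\mathcal E_M$. So the zeros $\lambda'$ of $\chi$ can be matched with the zeros $\nu_j$ of $\chi_0$ in such a way that
$$|\lambda'-\nu_j|\lesssim\langle j\rangle^{1-\delta}.\tag{10}$$

Fix a real $v^0$ with $\|v^0\|_s\le R$. We extend each factor of (2) to the ball $\|v-v^0\|_s<\rho$.

**Step 1: isolating discs.** Suppose there are low indices. If $\lambda$ is within a bounded distance of $\nu_0$, then (6) and (10) give
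$$\frac{\chi(\lambda)}{-4}=\prod\frac{\lambda-\lambda'}{\lambda(1/2)-\nu_j}=\prod\big(1+O(\langle j\rangle^{-1-\delta})\big)=O(1).$$
The same holds near $\nu_N$. By Cauchy's estimate, $\Delta'=O(1)$ in these regions. For the real state $v^0$, the function $\Delta$ varies by 4 on each spectral band. So the bands adjacent to low gaps have length at least $4\eta$, for some $\eta=\eta(s,R)\in(0,\frac14]$. If $M=1$, put $\eta=\frac14$.

Define closed discs
$$D_k=\{|\lambda-\nu_k|\le[k]\}\quad(k\text{ high}),\qquad D_k=\{|\lambda-\tau_k(v^0)|\le\tfrac12\gamma_k(v^0)+\eta\}\quad(k\text{ low}).$$
Consider the monic polynomials in $\lambda-\nu_0$ whose roots are the zeros of $\chi$, or of $U$, inside $\mathcal E_M$. They have bounded degree, and their coefficients are bounded and holomorphic on $\|v\|_s<3R$. The same holds at the other edge. Hence these roots are equicontinuous in $v$ on $\|v\|_s\le2R$. For small $\rho$ they move by less than $\eta/2$.

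Therefore $\lambda_k^\pm$ and $\mu_k$ lie in $D_k$, at distance $\asymp[k]$ from $\partial D_k$. The functions $\tau_k,\gamma_k^2,\mu_k$ are holomorphic for every $k$.

Put $\lambda_0^\pm=\lambda_0$ and $\lambda_N^\pm=\lambda_N$. For $\lambda\in D_k$ and $\lambda'\in[\lambda_j^-,\lambda_j^+]$ with $j\ne k$, we claim
$$|\lambda-\lambda'|\asymp|\nu_k-\nu_j|\ge4|k-j|([k]+[j]).\tag{11}$$
The inequality is (6). For the comparison, note that $|\lambda-\nu_k|+|\lambda'-\nu_j|\le\frac14|\nu_k-\nu_j|+C$. Also $|\lambda-\lambda'|\gtrsim1$, by the choice of $\eta$ and because $\nu_M-\lambda(M-\frac14)\ge7M/4$.

We will repeatedly use the following fact. If factors $1+O(\epsilon_j)$ each have modulus $\asymp1$, and $\sum\epsilon_j\lesssim1$, then their product has modulus $\asymp1$.

**Step 2: the factors $u_k$ and $\Xi_k$.** Let $k$ be low and $\lambda\in D_k$. Then $(E_k/E_k^0)^2$ is the product of $(\lambda-\lambda')/(\nu_k-\nu_j)$ over the zeros $\lambda'$ of $\chi$ outside $D_k$. By (10) and (11), $E_k$ extends holomorphically with $|E_k|\asymp1$. So $u_k$ is holomorphic and bounded.

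At $v^0$, the argument of $\Upsilon$ in $\Xi_k$ is nonnegative and bounded, and $\Xi_k\asymp1$. By equicontinuity of the roots and Cauchy's estimates, $\sqrt{\Xi_k}$ is holomorphic and bounded after a uniform reduction of $\rho$.

For high $k$, (8) gives $|u_k|\lesssim|c_k|$. By Lemma 5 we conclude that $\|u\|_s\lesssim1$. Put $g_k=|u_k|/[k]$. Then
$$|\gamma_k|+|S_k(\mu_k^*)|\lesssim[k]g_k,\qquad \sum_k[k]^{2\delta}g_k^2\lesssim1 .$$
Since $([m]/[k])^\delta\le1+|m-k|/[k]$, Cauchy–Schwarz gives
$$\sum_k\frac{g_k}{1+|m-k|}\lesssim[m]^{-\delta}.\tag{12}$$

**Step 3: the functionals $\pi_k$ and $\alpha_k$.** For $f$ holomorphic near $D_k$, we claim
$$|\pi_k(f)-f(\tau_k)|+|\alpha_k(f)|\lesssim g_k\sup_{D_k}|f|,\tag{13}$$
where both functionals extend holomorphically in $v$.

On $\partial D_k$ we have $|S_k|\asymp[k]$ and $|S_k^{-1}-(\lambda-\tau_k)^{-1}|\lesssim g_k^2/[k]$. This proves the claim for $\pi_k$.

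For $\alpha_k$, let $W$ be a primitive of $(f-\pi_k(f))/S_k$ along $\partial D_k$. It is single-valued. When $\gamma_k\ne0$,
$$\alpha_k(f)=\frac{S_k(\mu_k^*)}{2\pi i}\oint_{\partial D_k}\frac{W(\lambda)\,d\lambda}{S_k(\lambda)(\lambda-\mu_k)}.\tag{14}$$
Indeed, the part of the curve above $D_k$ is an annulus, on which $(f-\pi_k(f))\,d\lambda/S_k$ is holomorphic with zero period. This form is odd under $S_k\mapsto-S_k$. So it has a primitive $S_k\tilde f(\lambda)$ with $\tilde f$ holomorphic on $D_k$, and (14) is Cauchy's formula for $\tilde f$. An additive constant in $W$ contributes zero, as one sees by expanding the contour to infinity.

The right side of (14) is holomorphic in $v$, including where $\gamma_k=0$, and satisfies (13).

**Step 4: the period matrix.** On $D_k$ put $F_k=E_k^{-1}\prod_{j\ne k}(\lambda-\tau_j)$. Then
$$F_k^{-2}=N^{-4N}(\lambda-\lambda_0)(\lambda_N-\lambda)\prod_{j\ne k}\Big(1-\frac{\gamma_j^2}{4(\lambda-\tau_j)^2}\Big).$$
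By (11), the factors of the last product have modulus $\asymp1$ and equal $1+O(g_j^2)$. Also $|\lambda-\lambda_0||\lambda_N-\lambda|\asymp N^2[k]^2$. Hence $|F_k|\asymp N^{2N-1}/[k]$.

The polynomials $Q_m=F_m(\tau_m)^{-1}\prod_{j\ne m}(\lambda-\tau_j)$ form a basis of the polynomials of degree at most $N-2$. They satisfy
$$\frac{Q_m}{E_k}=\frac{F_k(\lambda)}{F_m(\tau_m)}\,\frac{\lambda-\tau_k}{\lambda-\tau_m},\qquad \frac{Q_m}{E_k}(\tau_k)=\delta_{mk},\qquad \sup_{D_k}\Big|\frac{Q_m}{E_k}\Big|\lesssim\frac1{1+|m-k|}.$$
Define $\mathcal A_{mk}=\pi_k(Q_m/E_k)$ and $b_m=\sum_k\alpha_k(Q_m/E_k)$. They are holomorphic in $v$. By (12) and (13),
$$\sum_k|\mathcal A_{mk}-\delta_{mk}|+|b_m|\lesssim[m]^{-\delta}.\tag{15}$$
For real $v$, the defining property of $\psi_n$ shows that $\mathcal A$ is invertible, that $(\mathcal A^{-1})_{nk}=(\psi_n/E_k)(\tau_k)$, and that $\Theta=\mathcal A^{-1}b$.

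We now bound $\mathcal A^{-1}$ at $v^0$. Let $\xi_j$ be the zero of $\psi_n$ in the gap $j\ne n$. Then
$$\psi_n=C_nQ_n\prod_{j\ne n}\frac{\lambda-\xi_j}{\lambda-\tau_j}.$$
On the $k$-th gap, the factors with $j\ne k$ are positive, are $\asymp1$, and equal $1+O(g_j/|j-k|)$. So their product is $\asymp1$.

Since $\pi_n$ is an average over the $n$-th gap, the normalization $\pi_n(\psi_n/E_n)=1$ gives $C_n\asymp1$. Hence $|(\mathcal A^{-1})_{nn}|\lesssim1$, and for $k\neq n$,
$$|(\mathcal A^{-1})_{nk}|\lesssim\frac{[n]}{[k]}\,\frac{\gamma_k}{|\nu_k-\nu_n|}\lesssim\frac{g_k}{|n-k|}.$$
By (12), $\mathcal A(v^0)^{-1}$ is uniformly bounded on $\ell^\infty$.

By (15) and Cauchy's estimate, $\mathcal A(v)^{-1}$ remains bounded after a uniform reduction of $\rho$. So $\Theta=\mathcal A^{-1}b$ is holomorphic and bounded in $\ell^\infty$. Writing $\Theta=b-(\mathcal A-1)\Theta$ and using (15) again gives
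$$|\Theta_n|\lesssim[n]^{-\delta}.$$

**Step 5: conclusion.** Formula (2) now extends $\Psi$ to the ball about $v^0$. The extensions for different $v^0$ agree, because two intersecting balls with real centres meet in a convex set containing real points.

The low components of $\Psi$ are bounded. For high $n$, Lemma 4 and Step 4 give
$$|\Psi_n-v_n|\lesssim[n]^{-\delta}|c_n|+|c_n-v_n|.$$
Lemma 5 yields both estimates of the proposition. ∎

**Proof of Theorem 1(a) and (c).** On the modes $[n]<M$ the weight is at most $e^{M\varphi(1)}$. So Proposition 6 bounds $\|\Psi(v)-v\|_{s+\delta,\varphi}$ on $\mathcal U_{s,\varphi}(R,\rho)$.

Since $\Xi_n(0)=1$ and $\Theta_n(0)=0$, the map $\Psi-\mathrm{id}$ vanishes to second order at $0$. The Schwarz lemma gives (1) for $\|v\|_{s,\varphi}<\rho$, and boundedness gives it elsewhere. This also covers $s=-1$ when $R$ is small.

On a smaller ball about $0$, the contraction principle inverts $\Psi$. The identity $\Phi-\mathrm{id}=-(\Psi-\mathrm{id})\circ\Phi$ then gives (1) for $\Phi$. ∎

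## 6. The inverse map for large data

**Lemma 7.** *There is an absolute $\varepsilon_2>0$ with the following property. If $v$ is real, $1\le\kappa\le N$, and $|\Psi(v)|_\kappa\le\varepsilon_2\sqrt\kappa$, then $|v|_\kappa\asymp|\Psi(v)|_\kappa$.*

*Proof.* Let $\Lambda_\pm=\pm(2N^2+\kappa^2)$. Then $|\Lambda_--\nu_m|\asymp\kappa^2+\|m\|^2$ and $|\Lambda_+-\nu_m|\asymp\kappa^2+\|N-m\|^2$. We have
$$\sum_m\frac1{(\kappa^2+\|m\|^2)(\kappa^2+\|m-2k\|^2)}\lesssim\frac1{\kappa(\kappa+[k])^2}.$$
Work on the complex ball $|v|_\kappa<c\sqrt\kappa$, with $c$ small. At $\lambda=\Lambda_\pm$, Lemma 1 shows that $\tilde T=|G_0|^{1/2}V|G_0|^{1/2}$ satisfies
$$\|\tilde T\|_{HS}^2+|\operatorname{tr}\tilde T|\lesssim|v|_\kappa^2/\kappa .$$
So $\|\tilde T\|\le\frac12$, and $\chi/\chi_0=e^{2\vartheta}$ with $\vartheta$ holomorphic and $|\vartheta|\le\frac14$.

For real $v$, put $\ell(\lambda)=N^{-1}\operatorname{arccosh}|\Delta(\lambda)/2|$ off the bands. Let $\ell_0\le\kappa/N$ be its value at $v=0$, $\lambda=\Lambda_\pm$. The formula $N\ell(\Lambda_\pm)=\operatorname{arcsinh}(e^\vartheta\sinh N\ell_0)$ extends $\ell(\Lambda_\pm)$ holomorphically, with $|\ell(\Lambda_\pm)-\ell_0|\le1/N$. Therefore
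$$\mathcal F(v)=2N^2\sum_\pm\big(\cosh\ell_0-\cosh\ell(\Lambda_\pm)\big)$$
is holomorphic and $O(\kappa)$ on the ball.

Let $v$ be real. Continue $\mathsf k=N^{-1}\operatorname{arccosh}(\Delta/2)$ from $(\lambda_N,\infty)$ to the closed upper half-plane. It is purely imaginary on the bands. It equals $\ell+i\pi(N-n)/N$ on the $n$-th gap, and $\ell+i\pi$ to the left of $\lambda_0$. So on the real axis, $\operatorname{Im}(2\cosh\mathsf k)$ equals $\omega_n\sinh\ell$ on the $n$-th gap and vanishes off the gaps.

Since $\sum p_j=0$, we have $2\cosh\mathsf k-\lambda/N^2=O(1/\lambda)$ at infinity. Cauchy's formula at $\Lambda_\pm$ gives
$$\mathcal F(v)=\frac{N^2}\pi\sum_\pm\sum_n\omega_n\int_{\lambda_n^-}^{\lambda_n^+}\frac{\sinh\ell(\lambda)}{|\lambda-\Lambda_\pm|}\,d\lambda .$$
Here we used that the spectrum lies in $(\Lambda_-,\Lambda_+)$, which follows from $\|\tilde T\|\le\frac12$. By the min–max principle, the same bound gives $|\lambda-\Lambda_\pm|\asymp|\nu_n-\Lambda_\pm|$ on the $n$-th gap.

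All zeros of $\Delta$ lie in $[-3N^2,3N^2]$, so $|\Delta|\le6^N$ and $\sinh\ell\asymp\ell$ on the gaps. The integral of $\ell$ over the $n$-th gap is $\pi NI_n$. Thus
$$\mathcal F(v)\asymp|\Psi(v)|_\kappa^2 .$$

Since $d\Psi(0)=\mathrm{id}$, the Taylor series of $\mathcal F$ starts with a quadratic form that is $\asymp|v|_\kappa^2$ on real states. By Cauchy's estimate the remainder is $O(\kappa^{-1/2}|v|_\kappa^3)$. Hence $|\Psi(v)|_\kappa\asymp|v|_\kappa$ for real $v$ with $|v|_\kappa\le c'\sqrt\kappa$.

If $z$ is real, $|z|_\kappa\le\varepsilon_2\sqrt\kappa$ and $\varepsilon_2$ is small, the path $\Phi(tz)$, $0\le t\le1$, therefore cannot reach the sphere $|v|_\kappa=c'\sqrt\kappa$. ∎

**Proof of Theorem 1(b).** Let $z$ be real with $\|z\|_{s,\varphi}\le R$, and let $v=\Phi(z)$.

**Step 1: an unweighted bound.** Lemma 7 applies whenever $\kappa_0\le\kappa\le N$, where $\kappa_0=1+(R/\varepsilon_2)^2$. If $s=0$, take $\kappa=N$. If $-1<s<0$, sum over the values $\kappa=2^{-j}N\ge\kappa_0$, using
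$$\sum_\kappa\kappa^{2\delta}([k]+\kappa)^{-2}\asymp_{s,R}[k]^{2s}.$$
The cases $N<\kappa_0$ follow by compactness. In all cases $\|v\|_s\le R_1=R_1(s,R)$.

**Step 2: a weighted bound.** Let $R_2=2R_1+R+2$. Apply (9) with radius $R_2$. Since $\delta>0$, there is $M'=M'(s,R)$ such that, for *every* weight $\tilde\varphi$,
$$\|v\|_{s,\tilde\varphi}\le R_2\quad\Longrightarrow\quad\|(z-v)_{\ge M'}\|_{s,\tilde\varphi}\le1.$$
Put $\sigma_*=(\log2)/M'$, and consider the weights $\varphi_t(x)=t\min(\varphi(x),\sigma_*x)$ for $0\le t\le1$. Since $e^{\varphi_t}\le2$ on $[0,M']$,
$$\|v\|_{s,\varphi_t}\le R_2\quad\Longrightarrow\quad\|v\|_{s,\varphi_t}\le2R_1+R+1<R_2 .$$
By continuity in $t$, the bound holds at $t=1$. As $\varphi\le\varphi_1+\Gamma$, we get $\|v\|_{s,\varphi}\le e^\Gamma R_2$.

**Step 3: the inverse differential.** Let $J=d\Psi(v)$. By part (a) and Cauchy's estimate, $J-1$ is bounded from $\|\cdot\|_s$ to $\|\cdot\|_{s+\delta}$, and likewise with the weight $\varphi$.

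The form $\Omega$ puts $\|\cdot\|_s$ and $\|\cdot\|_{-1-s}$ in duality, and $J$ preserves $\Omega$. Hence
$$\|f\|_{-1-s}\lesssim\|Jf\|_{-1-s}.\tag{16}$$
If $s\ge-\frac12$, then (16) gives $\|f_{<m}\|_s\lesssim m\|Jf\|_s$. Also
$$\|f_{\ge m}\|_s\le\|Jf\|_s+Cm^{-\delta}\|f\|_s.$$
If $s<-\frac12$, write $J^{-1}f=f-J^{-1}f'_{<m}-J^{-1}f'_{\ge m}$ with $f'=(J-1)f$. Applying (16) to the middle term gives, in the operator norm of $\|\cdot\|_s$,
$$\|J^{-1}\|\le1+Cm+Cm^{-\delta}\|J^{-1}\|.$$
In both cases a large fixed $m$ gives $\|J^{-1}\|\lesssim1$. The inequality
$$\|f\|_{s,\varphi}\le e^{\varphi(m)}\|f\|_s+\|Jf\|_{s,\varphi}+Cm^{-\delta}\|f\|_{s,\varphi}$$
then bounds $J^{-1}$ in the weighted norm.

**Step 4: conclusion.** By (a), $\Psi$ is holomorphic and bounded on a $\|\cdot\|_{s,\varphi}$-ball of uniform radius about $v$. By Step 3 and the inverse function theorem, it has a bounded holomorphic inverse on a ball of uniform radius about $z$.

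These local inverses extend $\Phi$, and they glue as in Proposition 6. Estimate (1) follows from $\Phi-\mathrm{id}=-(\Psi-\mathrm{id})\circ\Phi$ and the Schwarz lemma. ∎

## 7. Proof of Theorem 3

Put $z(t)=\Psi(v(t))$. The Toda flow preserves each $|z_n|$, so (a) follows from Theorem 1.

For (b) we use the classical device of a decreasing radius of analyticity. We treat $t\ge0$; negative times are identical. The FPU vector field is the Toda field plus a field $Z$ generated by the extra force law
$$(\beta-1)\frac{r^3}6-\sum_{m\ge4}\frac{r^m}{m!}.$$
Put $\varepsilon=N^{-5}(|\beta-1|+N^{-2})$. For the Toda lattice put $Z=0$ and $\varepsilon=0$.

Use the norms $\|\cdot\|_{(a,\sigma)}$ also for scalar Fourier sequences. For $a=\frac32$, Young's inequality gives $\|\widehat{r^m}\|_{(a,\sigma)}\le C^m\|\hat r\|_{(1,\sigma)}^{m-1}\|\hat r\|_{(a,\sigma)}$. Together with (5) and $\omega_k\le2\pi[k]/N$, this yields
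$$\|Z(v)\|_{(1/2,\sigma)}\lesssim\varepsilon\|v\|_{(3/2,\sigma)}\tag{17}$$
on bounded sets of $\|\cdot\|_{(1,\sigma)}$, uniformly in $\sigma$.

By Theorem 1(a), $\|z(0)\|_{(1,\sigma)}\le R'$ for some $R'=R'(R,\sigma)$. Put
$$\sigma_1=\min\big(\sigma,\tfrac12\sigma_*(0,2R')\big),\qquad \sigma(t)=\sigma_1-C_1\varepsilon t .$$
The weights $\log(1+x)+\tilde\sigma x$, for $0\le\tilde\sigma\le\sigma_1$, satisfy the hypothesis of Theorem 1(b) with a common $\Gamma$.

Suppose that $\sigma(t)\ge\sigma_1/2$ and $\|z\|_{(1,\sigma(t))}\le2R'$. Theorem 1(b) gives $\|v-z\|_{(2,\sigma(t))}\lesssim\|z\|_{(1,\sigma(t))}$. Hence
$$\|v\|_{(1,\sigma(t))}\lesssim1,\qquad \|v\|_{(3/2,\sigma(t))}\lesssim\|z\|_{(3/2,\sigma(t))}.$$
By Theorem 1(a) and Cauchy's estimate, $d\Psi(v)$ is bounded in $\|\cdot\|_{(1/2,\sigma(t))}$. The Toda field does not change $|z_n|$, so (17) gives
$$\begin{aligned}\frac{d}{dt}\|z\|_{(1,\sigma(t))}^2&\le-C_1\varepsilon\|z\|^2_{(3/2,\sigma(t))}+2\|z\|_{(3/2,\sigma(t))}\|d\Psi(v)Z\|_{(1/2,\sigma(t))}\\&\le(C_2-C_1)\,\varepsilon\,\|z\|^2_{(3/2,\sigma(t))},\end{aligned}$$
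with $C_2$ independent of $C_1$.

Choose $C_1=C_2$. By continuity, $\|z\|_{(1,\sigma(t))}\le R'$ as long as $\sigma(t)\ge\sigma_1/2$. This proves (b) with $\sigma'=\sigma_1/2$ and $T=\sigma_1/(2C_1)$. ∎

## 8. Proof of Theorem 2

**(i)** Let $N$ be large and $k=\lfloor N/4\rfloor$. By (5), the monomial $v_{k+1}^+v_k^-$ appears in the Toda equation for $\dot v_1^+$ with a coefficient of modulus $\omega_1/(4N^2)$. Let $b$ be its coefficient in $\Psi_1^+$. Comparing quadratic terms in $\dot\Psi_1^+=-i(\omega_1+O(v^2))\Psi_1^+$ gives
$$|b|\,|\omega_1+\omega_k-\omega_{k+1}|=\omega_1/(4N^2).$$
Since $|\omega_{k+1}-\omega_k|\le\omega_1$, we get $|b|\ge1/(8N^2)$. So $d^2\Psi(0)=-d^2\Phi(0)$ has norm $\gtrsim N^{-2-2s}$, which diverges.

**(ii)** We use two classical facts about Hill's operator $-\partial_x^2+Q$, with $Q$ smooth, real and 1-periodic.

- If all gaps are closed, then $Q$ is constant [Bo].
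- If only the first gap is open, then $Q=2\wp(x-x_0+ib)+\mathrm{const}$, where $\wp$ has periods $1$ and $2ib$ for some $b>0$ [Ho]. This function has poles at distance $b$ from the real axis, and $|\hat Q_k|=4\pi^2|k|/\sinh(2\pi|k|b)$ for $k\ne0$.

Let $z_1^\pm=\varrho>0$, let all other modes of $z$ vanish, and put $v=\Phi(z)$. Only the first gap of $L$ is open. For large $N$, Lemma 7 with $\kappa=N$ gives $\|v\|_0\asymp\varrho$, with absolute constants.

Suppose that $\|v\|_{(0,\sigma)}$ is bounded in $N$. By Lemma 1, $x_k\lesssim e^{-\sigma[k]}$. Along a subsequence, $\hat A_k$ and $\hat B_k$ converge to the Fourier coefficients of real, mean-zero functions $A_\infty$ and $B_\infty$. These are holomorphic in $|\operatorname{Im}x|<\sigma/2\pi$, and $\|A_\infty\|_{L^2}+\|B_\infty\|_{L^2}\asymp\varrho$.

The matrices $V$ are uniformly bounded. For $|m|\le N$ we have $\nu_m-\nu_0\ge4m^2$, and $\nu_m-\nu_0\to\pi^2m^2$ for fixed $m$. By (3) and the min–max principle, each fixed eigenvalue of $L-\nu_0$ converges to the corresponding 2-periodic eigenvalue of $-\partial_x^2+B_\infty-2A_\infty$. Likewise $\nu_N-L$ gives $-\partial_x^2-B_\infty-2A_\infty$ (compare [BKP]).

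The second operator has no open gap, so $B_\infty=-2A_\infty$. Thus $Q=2B_\infty$ has $L^2$ norm $\asymp\varrho$, and only its first gap is open. Holomorphy forces $b\ge\sigma/2\pi$, and hence $\|Q\|_{L^2}\le C(\sigma)$. This is a contradiction when $\varrho$ is large.

**(iii)** The lattice shift acts by $v_k^\pm\mapsto e^{\pm2\pi ik/N}v_k^\pm$. It is symplectic and preserves the actions. So where all gaps are open it has the form $\theta\mapsto\theta+f(I)$. Its $N$-th power is the identity, so $f$ is constant. Since $d\Phi(0)=\mathrm{id}$, it follows that $\Phi$ commutes with the shift.

Take $z$ as in (ii), with $\sigma=1$ and $\varrho$ large. By this commutation, $t\mapsto\Phi_k(tz)$ vanishes to order at least $[k]$ at $t=0$. Suppose $\Phi$ were holomorphic and uniformly bounded on the complex ball of radius $2e\|z\|_0$. The Schwarz lemma would give $|\Phi_k(z)|\lesssim(2e)^{-[k]}$. Then $\|\Phi(z)\|_{(0,1)}$ would be bounded in $N$, contradicting the proof of (ii). ∎
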